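\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\DeclareMathOperator{\vertex}{vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Colourful Carath\'eodory plus a constraint, by continuity]
{Colourful Carath\'eodory's Theorem plus a constraint, by the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blagojevi\'c's constrained colourful Carath\'eodory theorem.
The vertices of one colour slide along the constraint graph until they meet, and
B\'ar\'any's nearest point argument shows that a counterexample would force a
continuous function to jump on the way. Only Carath\'eodory's theorem and the
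intermediate value theorem are used. The proof needs no homology, no degree or parity
argument, and no general position.
\end{abstract}

\maketitle

\section{Introduction and statement of central results}

In 1982 B\'ar\'any~\cite{Barany1982} proved the colourful Carath\'eodory theorem in a
few lines, by looking at a colourful simplex nearest to the origin. The theorem has
since been extended by Kalai \& Meshulam~\cite{KM2005}, by Holmsen, Pach \&
Tverberg~\cite{HPT2008}, and by Arocha, B\'ar\'any, Bracho, Fabila \&
Montejano~\cite{ABBFM2009}, among others. In 2025 Blagojevi\'c~\cite{Blagojevic2025}
found an extension in which the vertices chosen from two of the colours have to be
adjacent in a prescribed connected graph. We show that this extension has a proof
hardly longer than the one from 1982.

\medskip
We write $\Delta_N$ for the $N$-dimensional simplex, $\vertex(\cdot)$ for the vertex
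set, and $*$ for the join. A finite set in a join is read as a $0$-dimensional complex,
and sub-complexes of $\Delta_N$ are identified with their geometric realisations.

\subsection{The colourful Carath\'eodory theorem}
In terms of affine maps, the classical result~\cite[Thm.\,2.1]{Barany1982} reads as
follows. We recall it only for comparison.

\begin{theorem}[B\'ar\'any]\label{th:classical}
Let $A\colon\Delta_N\longrightarrow\R^d$ be affine, let $r\geq d+1$, and let
$F_1,\dots,F_r$ be pairwise disjoint non-empty faces of $\Delta_N$ with $0\in A(F_i)$
for all $i$. Then $\vertex(F_1)*\cdots*\vertex(F_r)$ has a face $J$ with $0\in A(J)$.
\end{theorem}

\subsection{A constrained colourful Carath\'eodory theorem}
The complete bipartite graph $\vertex(F_1)*\vertex(F_2)$ can be replaced by any of its
connected spanning subgraphs. This is the main theorem
of~\cite[Thm.\,1.6]{Blagojevic2025}, and it is the statement we prove.

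\begin{theorem}[Blagojevi\'c]\label{th:main}
Fix integers $N\geq1$, $d\geq2$ and $r\geq d+1$, an affine map
$A\colon\Delta_N\longrightarrow\R^d$, and pairwise disjoint non-empty faces
$F_1,\dots,F_r$ of $\Delta_N$. Assume that
\begin{enumerate}
\item $0\in A(F_i)$ for every $1\leq i\leq r$, and
\item $L$ is a path-connected sub-complex of $\vertex(F_1)*\vertex(F_2)$ containing all
vertices of $F_1$ and $F_2$.
\end{enumerate}
Then $\K:=L*\vertex(F_3)*\cdots*\vertex(F_r)$ has a face $J$ with $0\in A(J)$.
\end{theorem}

Through Sarkaria's tensor trick~\cite{Sarkaria1992} it gives a constrained Tverberg
theorem, see~\cite[Cor.\,1.7]{Blagojevic2025}.

\medskip
The original proof of Theorem~\ref{th:main} combines Alexander duality with Meshulam's
homological Nerve theorem. Blagojevi\'c, Karasev \& Zsigri~\cite{BKZ2026} developed
this homological method further and carried the theorem over to oriented matroids.

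The closest earlier work, and the simplest earlier proof known to us, is due to Bludov
\& Polyanskii~\cite[Sec.\,3]{BP2026}. They pass to general position by a limiting
argument, apply Theorem~\ref{th:classical}, and make an extremal choice of a colourful
simplex containing the origin. They then place this simplex in a $d$-sphere, which is
the join of a cycle of the graph with $d-1$ pairs of vertices. A second simplex
containing the origin comes from a lemma of mod~$2$ degree type: under an affine map
from a simplicial $d$-sphere to $\R^d$, the image of each facet is covered by the
images of the other facets.

The proof below needs no general position, no auxiliary sphere and no such lemma, and
it does not invoke Theorem~\ref{th:classical}. It consists of one nearest point
argument and one application of the intermediate value theorem. We do not recover the
oriented matroid version from~\cite{BKZ2026} or the higher-dimensional spanning trees
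of~\cite{BP2026}. On the other hand, the argument makes no use of the bipartite
structure of $L$, and it proves the following statement as well.

\begin{theorem}\label{th:connected}
Let $d\geq2$ and $m\geq d-1$. Let $C\subseteq\R^d$ be connected, let
$X_1,\dots,X_m\subseteq\R^d$ be finite, and assume that each of these $m+1$ sets has
the origin in its convex hull. Then $0\in\conv\{c,x_1,\dots,x_m\}$ for some $c\in C$
and $x_1\in X_1,\dots,x_m\in X_m$.
\end{theorem}

That connectedness saves one point in Carath\'eodory's theorem goes back to
Fenchel~\cite{Fenchel1929}. A colourful version, covering $d$ compact sets that are all
connected, was proved with a parity argument by B\'ar\'any \&
Karasev~\cite[Thm.\,4.3]{BK2012}.

\medskip
Section~\ref{sec:distance} contains our only lemma. Its proof is B\'ar\'any's exchange
argument~\cite{Barany1982}, run with one group of points exempt from the colour
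restriction. The step we add is the deformation in Section~\ref{sec:proofs}. It is in
the spirit of the Tietze--Nakajima theorem~\cite{Nakajima1928,Tietze1928}, where
connectedness turns local convexity into convexity.

\section{The colourful distance and its nearest points}\label{sec:distance}

We use Carath\'eodory's theorem~\cite{Caratheodory1911} in the following form: a convex
combination of points of a $(d-1)$-dimensional affine space is a convex combination of
at most $d$ of them. We also use the standard fact that if $z$ is the point of a convex
set $P\subseteq\R^d$ nearest to the origin, then
\begin{equation}\label{eq:nearest}
	\langle p,z\rangle\geq\|z\|^2\qquad\text{for all }p\in P.
\end{equation}
Indeed, the function $s\mapsto\|z+s(p-z)\|^2$ on $[0,1]$ is minimal at $s=0$, so its
derivative $2\langle p-z,z\rangle$ there is non-negative.

\subsection{Definition of the colourful distance}
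Let $m\geq d-1$, and fix finite sets $X_1,\dots,X_m\subseteq\R^d$ with
$0\in\conv(X_i)$ for all $i$. The \emph{colourful distance} of a list of $n\geq1$
points $y_1,\dots,y_n\in\R^d$ is
\[
	\delta(y_1,\dots,y_n):=\min_{x_1\in X_1,\dots,x_m\in X_m}
	\dist\big(0,\,\conv\{y_1,\dots,y_n,x_1,\dots,x_m\}\big).
\]
If every $y_j$ moves by at most $\eta$, then so does every convex combination of the
listed points. Hence $\delta$ is continuous on $(\R^d)^n$.

\subsection{The nearest point lemma}
As long as the colourful distance is positive, a single one of the points $y_j$
realises it.

\begin{lemma}\label{lem:nearest}
Either $\delta(y_1,\dots,y_n)=0$, or
$\delta(y_1,\dots,y_n)=\min_{1\leq j\leq n}\delta(y_j)$.
\end{lemma}

\begin{proof}
Choose $x_i\in X_i$ and $z\in P:=\conv\{y_1,\dots,y_n,x_1,\dots,x_m\}$ with
$\|z\|=\delta(y_1,\dots,y_n)$, and suppose that $z\neq0$. By~\eqref{eq:nearest} the
hyperplane $\{p:\langle p,z\rangle=\|z\|^2\}$ supports $P$ at $z$. Carath\'eodory's
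theorem, applied in this hyperplane, writes $z$ as a convex combination of at most $d$
entries of the list $y_1,\dots,y_n,x_1,\dots,x_m$.

Every entry $x_i$ occurs in this combination. For if $x_i$ does not occur, replace it
by an arbitrary $x\in X_i$. The new polytope still contains $z$, and by the definition
of $\delta$ it has no point nearer to the origin. So~\eqref{eq:nearest} gives
$\langle x,z\rangle\geq\|z\|^2>0$ for all $x\in X_i$, contrary to $0\in\conv(X_i)$.

This leaves room for at most $d-m\leq1$ of the entries $y_j$. Thus
$z\in\conv\{y_j,x_1,\dots,x_m\}$ for some $j$, and so
$\min_j\delta(y_j)\leq\|z\|=\delta(y_1,\dots,y_n)$. The opposite inequality is
immediate from the definition.
\end{proof}

\section{Sliding the vertices and proofs of the theorems}\label{sec:proofs}

Both proofs move a list of points that has the origin in its convex hull to a constant
list, and follow the colourful distance along the way.

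\subsection{Proof of Theorem~\ref{th:main}}
We have to show that $0\in A(\K)$, where $\K=L*\vertex(F_3)*\cdots*\vertex(F_r)$.

\begin{proof}
Suppose not. Since $A(\K)$ is compact, $\varepsilon:=\dist(0,A(\K))>0$. Let $\delta$
be the colourful distance defined by the $m:=r-2\geq d-1$ sets
$X_i:=A(\vertex(F_{i+2}))$, $1\leq i\leq m$. Any point $q\in L$ lies in a common face
of $\K$ with any choice of one vertex from each of $F_3,\dots,F_r$. Therefore
\begin{equation}\label{eq:gap}
	\delta(A(q))\geq\varepsilon\qquad\text{for all }q\in L.
\end{equation}
Let $v_1,\dots,v_n$ be the vertices of $F_1$. For each $j$ choose a path
$\gamma_j\colon[0,1]\longrightarrow L$ from $v_j$ to $v_1$, and consider the continuous
function
\[
	f(t):=\delta\big(A(\gamma_1(t)),\dots,A(\gamma_n(t))\big),\qquad 0\leq t\leq1.
\]
We have $f(0)=0$ because $0\in A(F_1)$, and $f(1)=\delta(A(v_1))\geq\varepsilon$
by~\eqref{eq:gap}. But by Lemma~\ref{lem:nearest} and~\eqref{eq:gap}, the function $f$
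takes no value strictly between $0$ and $\varepsilon$. This contradicts the
intermediate value theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:connected}}
We have to show that $\delta(c)=0$ for some $c\in C$, where $\delta$ is the colourful
distance defined by $X_1,\dots,X_m$.

\begin{proof}
Suppose that $\delta(c)>0$ for all $c\in C$, and choose $c_1,\dots,c_n\in C$ with
$0\in\conv\{c_1,\dots,c_n\}$. The quotient
$\delta(y_1,\dots,y_n)/\min_j\delta(y_j)$ is a continuous function on the connected
space $C^n$. By Lemma~\ref{lem:nearest} it takes values in $\{0,1\}$, so it is
constant. However, it equals $0$ at $(c_1,\dots,c_n)$ and $1$ at $(c_1,\dots,c_1)$, a
contradiction.
\end{proof}

\end{document}
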